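\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Anq}{\mathcal{A}_{n,q}}
\newcommand{\Mnq}{\mathcal{M}_{n,q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\main}{\hat{\alpha}_{(n-1,1)}\overline{\hat{\beta}_{(n-1,1)}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Correlation of factorization functions over $\FF_q[T]$ via binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorodetsky and Sawin determined the term of order $1/q$ in the correlation of two factorization functions at $f$ and $f+\Delta$, and in particular in the twin primes problem over $\FF_q[T]$. We give a simpler proof. For non-constant $\Delta$ we regard $f$ as a binary form and average the shift over $\mathrm{GL}_2(\FF_q)$. The saving then comes from Parseval's identity and the irreducibility of a surface, and no equidistribution of $L$-functions is needed. The argument applies to every $\Delta$ with a simple root and degree less than that of $f$. For constant $\Delta$ we use a single monodromy computation, which we prove in full. The classification of finite simple groups, on which the original proof depends, is not used.
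\end{abstract}
\maketitle

\section{Introduction}
Throughout, $q$ is a power of a prime $p$. The degree $n$ is fixed and $q$ is large.
\begin{itemize}
\item $\Anq$ stands for the polynomials in $\FF_q[T]$ of degree exactly $n$, and $\Mnq$ for the monic ones among them.
\item $a_{\Delta,q}$ counts the zeros of a non-zero polynomial $\Delta$ in $\FF_q$, without multiplicity.
\item A non-zero $\Delta$ of degree $<n$ is \emph{admissible} if it is constant or has a simple root in $\Fbar_q$. Every squarefree polynomial of degree $<n$ is admissible.
\end{itemize}

Let $\Lambda$ and $\mu$ be the von Mangoldt and M\"obius functions of $\FF_q[T]$, taken to be invariant under scalars. Prime pairs with difference $\Delta$ are counted by the mean of $\Lambda(f)\Lambda(f+\Delta)$. Over $\Mnq$ this mean is $1+O_n(q^{-1/2})$, by work of Bender and Pollack \cite{BP}, Bary-Soroker \cite{BS} and Carmon \cite{Ca}. Over $\Anq$, Pollack \cite{Po} reduced the error to $O_n(1/q)$. The coefficient of $1/q$ was found for $\Delta=1$ by Keating and Roditty-Gershon \cite{KRG}. Gorodetsky and Sawin \cite{GS} found it for all squarefree $\Delta$ with $\deg\Delta\le n-5$ or $\deg\Delta=n-1$, and showed that it agrees with the Hardy--Littlewood prediction. In \S\ref{secapp} we obtain their formula, and its M\"obius analogue, for all admissible shifts.

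\begin{theorem}\label{thmp}
If $n\ge5$ and $\Delta$ is admissible, then
\[
\frac{\sum_{f\in\Anq}\Lambda(f)\Lambda(f+\Delta)}{q^n(q-1)}=1+\frac{a_{\Delta,q}-1}{q}+O_n(q^{-3/2}),\qquad
\frac{\sum_{f\in\Anq}\mu(f)\mu(f+\Delta)}{q^n(q-1)}=O_n(q^{-3/2}).
\]
\end{theorem}

\subsection{Factorization functions and previous work}
A \emph{type} of degree $n$ is a multiset $\omega=\{(d_i,e_i):1\le i\le k\}$ of pairs of positive integers with $\sum d_ie_i=n$. A polynomial $c\prod P_i^{e_i}$, with distinct monic primes $P_i$, has type $\{(\deg P_i,e_i)\}$. A \emph{factorization function} of degree $n$ is a complex function $\alpha$ on these types. It defines a function on $\Anq$ for every $q$.

Call a type \emph{reduced} if every $e_i$ is $1$. Reduced types are the cycle types in $S_n$, so $\alpha$ restricts to a class function on $S_n$. As in Rodgers \cite{Ro}, we write $\hat\alpha_\lambda$ for the coefficient in this class function of the irreducible character indexed by $\lambda\vdash n$.

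We write $\EE$ for the mean over a finite set, and $\Cov(x,y)=\EE\, x\overline y-\EE x\,\EE\overline y$. The covariances of $\alpha(f)$ and $\beta(f+\Delta)$ over $\Anq$ and over $\Mnq$ are denoted by
\[
\Cov_{\mathcal A_q}(\alpha,\beta;n,\Delta)\quad\text{and}\quad\Cov_{\mathcal M_q}(\alpha,\beta;n,\Delta).
\]
Implied constants may depend on $n$ and on the maxima of $|\alpha|$ and $|\beta|$. Any further dependence is shown by a subscript.

Andrade, Bary-Soroker and Rudnick \cite{ABR} bounded both covariances by $O(q^{-1/2})$. To go further, Gorodetsky and Sawin pass to characters ramified at $\Delta$ and at $\infty$. They combine \cite{ABR} with two equidistribution theorems of Katz \cite{KaSq,KaW} and one of Sawin \cite{Sa}. The last of these rests on the classification of finite simple groups, and has to be made uniform in $\Delta$ and $p$ by a computation of Betti numbers. A later approach to variances in progressions, due to Forey, Fres\'an and Kowalski \cite{FFK}, also goes through equidistribution.

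\subsection{Main results}
The following contains the main theorem of Gorodetsky and Sawin \cite[Thm.~3]{GS}. It also allows the degrees $n-4$, $n-3$ and $n-2$, and shifts with repeated factors.

\begin{theorem}\label{thmmain}
Let $\alpha,\beta$ be factorization functions of degree $n\ge5$, and let $\Delta$ be admissible. Then
\[
\Cov_{\mathcal A_q}(\alpha,\beta;n,\Delta)=\frac{(a_{\Delta,q}-1)\main}{q}+O(q^{-3/2}).
\]
\end{theorem}

We also reprove their result on monic polynomials \cite[Thm.~4]{GS}.

\begin{theorem}\label{thmmonic}
Let $\alpha,\beta$ be factorization functions of degree $n\ge4$, and let $\Delta\in\FF_q^\times$. Then
\[
\Cov_{\mathcal M_q}(\alpha,\beta;n,\Delta)=O(1/q).
\]
\end{theorem}

For non-constant $\Delta$ the proof has three steps.

First, we extend $\alpha$ and $\beta$ to the vector space of binary forms of degree $n$, and expand the covariance in additive characters. Both functions are now invariant under $\mathrm{GL}_2(\FF_q)$, so the shift can be averaged over its orbit. This weights each frequency by the error in a point count on a surface in $\PP^3$.

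Second, a simple root of $\Delta$ gives a line on this surface. For most frequencies the surface is smooth along the line. It is then irreducible, and the weight is $O(q^{-3/2})$ by the Lang--Weil bound.

Third, we treat the remaining frequencies. Those given by evaluation at a rational point produce the main term. The others carry little $\ell^2$-mass, which we show using only upper bounds for character sums.

\subsection{Discussion}
The idea of gaining an average over shifts from a symmetry comes from \cite{GS}, where $T\mapsto cT$ is used for constant shifts. What we add is the use of the whole group $\mathrm{GL}_2$ together with additive Fourier analysis. Combining Katz's bound (K) below with a dimension count, as in Lemma~\ref{lemmass}, is a familiar technique; see \cite{SaW} for a use in the function field circle method.

For constant $\Delta$ the surface breaks into planes, and a separate argument is needed. Here we keep the outline of \cite{KRG,Ro,GS}. It is shortened by a basis of factorization functions whose character sums factor, and by working in one characteristic at a time. Uniformity in $p$ is recovered at the end from the rationality of zeta functions. The monodromy statement that we need is due to Katz \cite{KaW}, and Appendix~\ref{app} gives a short proof by his methods. Deligne's Riemann hypothesis remains an input, both there and through (K).

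\section{Preliminaries}
\subsection{A basis of factorization functions}
For a type $\omega=\{(d_i,e_i):1\le i\le k\}$ and a monic $f$, put
\[
\tau_\omega(f)=\#\{(a_1,\dots,a_k): a_i\in\mathcal M_{d_i,q},\ a_1^{e_1}\cdots a_k^{e_k}=f\}.
\]
This depends only on the type of $f$, and not on $q$.

\begin{lemma}\label{lembasis}
The $\tau_\omega$ form a basis of the factorization functions of degree $n$.
\end{lemma}
\begin{proof}
Suppose $\tau_\omega(f)\ne0$. The radical of $f$ has degree at most $\sum d_i$. If equality holds, then $a_1\cdots a_k$ is squarefree, so $f$ has at least $k$ distinct prime factors, and exactly $k$ only if it has type $\omega$. Order types by $\sum d_i$ and then by $-k$. The matrix $(\tau_\omega(\omega'))$ is then triangular with positive diagonal.
\end{proof}

If $\omega$ is reduced, $\tau_\omega$ restricts to the permutation character of $S_n$ on the cosets of $\prod S_{d_i}$. Its coefficients are the Kostka numbers $K_{\lambda\omega}$, and $K_{(n-1,1),\omega}=k-1$ \cite[I.6--7]{Ma}. If $\omega$ is not reduced, $\tau_\omega$ vanishes on reduced types and all its coefficients are zero.

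\subsection{Short interval characters}
Let $W_\ell(\FF_q)$ be the multiplicative group of series $1+c_1t+\dots+c_\ell t^\ell$ modulo $t^{\ell+1}$, and let $G_\ell$ be its character group. Then $G_{\ell-1}\subset G_\ell$, and the elements of $G_\ell^*=G_\ell\setminus G_{\ell-1}$ are called \emph{primitive}. For monic $f$ put $f^*=t^{\deg f}f(1/t)$ and $\chi(f)=\chi(f^*)$. By Weil's Riemann hypothesis \cite{We,Rh}, for $\ell\ge1$ and $\chi\in G_\ell^*$ there is $\Theta_\chi\in\mathrm U(\ell-1)$ with
\begin{equation}\label{weil}
\sum_{f\text{ monic}}\chi(f)u^{\deg f}=\det(1-u\sqrt q\,\Theta_\chi).
\end{equation}
Set $S(\alpha,\chi)=q^{-n/2}\sum_{f\in\Mnq}\alpha(f)\chi(f)$. The next statement is due to Rodgers \cite{Ro}. In it, $s_{\lambda'}$ is the Schur function of the partition conjugate to $\lambda$.

\begin{lemma}\label{lemchar}
For non-trivial $\chi\in G_n$ we have $S(\alpha,\chi)=O(1)$. If $\chi^2\ne1$, then
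\[
S(\alpha,\chi)=(-1)^n\sum_{\lambda\vdash n}\hat\alpha_\lambda s_{\lambda'}(\Theta_\chi)+O(q^{-1/2}).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lembasis} we may take $\alpha=\tau_\omega$, and then
\[
S(\alpha,\chi)=\prod_{i}\Big(q^{-d_ie_i/2}\sum_{a\in\mathcal M_{d_i,q}}\chi^{e_i}(a)\Big).
\]
A factor with $e_i=1$ equals $(-1)^{d_i}\tr\wedge^{d_i}\Theta_\chi$. A factor with $e_i\ge2$ has modulus at most $1$. It is $O(q^{-1/2})$ trivially if $e_i\ge3$, and by \eqref{weil} if $e_i=2$ and $\chi^2\neq1$. Finally, for reduced $\omega$ we have $\prod_i\tr\wedge^{d_i}=\sum_\lambda K_{\lambda\omega}s_{\lambda'}$ \cite[I.6]{Ma}.
\end{proof}

\subsection{Point counts}
Fix a non-trivial additive character $\psi$ of $\FF_q$. We quote three general results, valid in every characteristic.
\begin{itemize}
\item[(LW)] An absolutely irreducible polynomial of degree $d$ in $N$ variables over $\FF_q$ has $q^{N-1}+O_{N,d}(q^{N-3/2})$ zeros in $\FF_q^N$ \cite{LW}.
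\item[(K)] Let $Y\subseteq\PP^N$ be a smooth, geometrically connected projective variety over $\FF_q$ of dimension $m\ge1$. Let $L$ be a linear form over $\FF_q$ that does not vanish identically on $Y$, and let $s$ be the dimension of the singular locus of the scheme $Y\cap\{L=0\}$, with $s=-1$ if it is empty. Then the sum of $\psi(L(y))$ over the $\FF_q$-points of the affine cone over $Y$ is $O(q^{(m+2+s)/2})$. The constant depends only on $N$ and on the number and degrees of the equations of $Y$. This is \cite[Thm.~4]{KaS} for the projective closure of the cone and a phase of degree one; see also \cite{Sk}.
\item[(B)] If $Y\subseteq\mathbb A^N$ is defined over $\FF_q$ by $k$ equations of degree at most $d$, then $\#Y(\FF_{q^r})=\sum_i\pm\eta_i^r$ for all $r\ge1$, with $O_{N,k,d}(1)$ complex numbers $\eta_i$ \cite{Bo}.
\end{itemize}

\section{Proof of Theorem~\ref{thmmain} for non-constant shifts}
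Let $V_n$ be the space of forms of degree $n$ in $X,Z$ over $\FF_q$. In geometric arguments we extend scalars to $\Fbar_q$ and keep the notation. A non-zero form has a type, given by its factorization into irreducible forms. So a factorization function $\alpha$ is defined on $V_n$, where we set $\alpha(0)=0$. It is invariant under $F\mapsto c\,F\circ g$ for $c\in\FF_q^\times$ and $g\in\mathrm{GL}_2(\FF_q)$. We first prove the theorem in this setting.

\begin{proposition}\label{propforms}
Let $n\ge3$. Suppose that $D\in V_n$ has a simple zero in $\PP^1(\Fbar_q)$, and has $b$ distinct zeros in $\PP^1(\FF_q)$. Then
\[
C(D):=\Cov_{F\in V_n}(\alpha(F),\beta(F+D))=\frac{(b-1)\main}{q}+O(q^{-3/2}).
\]
\end{proposition}

\subsection{Identities}
For a linear functional $\xi$ on $V_n$, put $\tilde\alpha(\xi)=\EE_{F}\,\alpha(F)\psi(-\xi(F))$. Parseval's identity gives $C(D)=\sum_{\xi\ne0}\tilde\alpha(\xi)\overline{\tilde\beta(\xi)}\psi(-\xi(D))$. By invariance, $C(D)=C(c\,D\circ g)$. Averaging over $c$ and $g$, we get
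\begin{equation}\label{spectral}
C(D)=\sum_{\xi\ne0}\tilde\alpha(\xi)\overline{\tilde\beta(\xi)}\,\kappa(\xi),\qquad \kappa(\xi)=\frac{q\,z(\xi)-1}{q-1},
\end{equation}
where $z(\xi)$ is the proportion of $g\in\mathrm{GL}_2(\FF_q)$ with $\xi(D\circ g)=0$. Note that $|\kappa(\xi)|\le1$.

For a subspace $H\subseteq V_n$ we write
\begin{equation}\label{proj}
\alpha_H(F)=\EE_{h\in H}\,\alpha(F+h)=\sum_{\xi\in H^\perp}\tilde\alpha(\xi)\psi(\xi(F)).
\end{equation}
Identify $F$ with the polynomial $F(T,1)$. Then $V_n$ is the disjoint union of $\Anq$ and the hyperplane $I=ZV_{n-1}$. On $I$ we have
\begin{equation}\label{prime}
\alpha(ZF)=\alpha'(F)\quad\text{if }Z\nmid F,
\end{equation}
where $\alpha'(\omega)=\alpha(\omega\cup\{(1,1)\})$ is a factorization function of degree $n-1$.

The function $\alpha_I$ equals $\EE_{\Anq}\alpha$ on $\Anq$ and $\EE_I\alpha$ on $I$. For $\alpha=\tau_\omega$, with $d=\sum d_i$, these means are $q^{d-n}$ and $q^{d-n}(k+O(1/q))$, because $Z$ may divide any one of the $k$ factors. Hence $\EE_I\alpha-\EE_{\Anq}\alpha=\hat\alpha_{(n-1,1)}+O(1/q)$ for every $\tau_\omega$, and so for every $\alpha$. As $I$ has density $1/q$, it follows that
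\begin{equation}\label{twovalues}
\Cov_{V_n}(\alpha_I,\beta_I)=\frac{\main}{q}+O(q^{-2}).
\end{equation}

\subsection{Estimates}
Let $v$ be a non-zero linear form over $\Fbar_q$, taken up to scalars. We call $v$ a \emph{double point} of $\xi$ if $\xi$ vanishes on $v^{n-1}V_1$. Let $\mathcal E$ be the set of non-zero multiples of evaluations at points of $\PP^1(\FF_q)$. Thus $\mathcal E$ consists of $I^\perp\setminus\{0\}$ and its images under $\mathrm{GL}_2(\FF_q)$, which make $q+1$ punctured lines in all. Let $\mathcal B$ be the set of non-zero $\xi\notin\mathcal E$ that have a double point, and $\mathcal B_v$ the subset of those for which $v$ is one.

\begin{lemma}\label{lemkappa}
\leavevmode
\begin{enumerate}
\item If $\xi\in\mathcal E$, then $\kappa(\xi)=(b-1)/q+O(q^{-2})$.
\item If $Z$ is not a double point of $\xi$, then $\kappa(\xi)=O(1/q)$.
\item If $\xi$ has no double point, then $\kappa(\xi)=O(q^{-3/2})$.
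\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we have $z(\xi)=b/(q+1)$, since $\mathrm{GL}_2(\FF_q)$ is transitive on $\PP^1(\FF_q)$.

For the other parts consider $P(g)=\xi(D\circ g)$, a form of degree $n$ in the four entries of $g$. As $D$ has a simple zero, we can write $D=D_0\circ g_0$ with $g_0\in\mathrm{GL}_2(\Fbar_q)$ and $D_0\equiv X^{n-1}Z \bmod Z^2$. Take as coordinates the rows $v,u$ of $g_0g$, viewed as linear forms. Then
\[
P=\xi(D_0(v,u))=\xi(v^{n-1}u)+(\text{terms of degree at least $2$ in }u).
\]
So $P$ vanishes on the line $u=0$ in $\PP^3$, and its differential vanishes at $(v,0)$ exactly when $v$ is a double point of $\xi$.

In case (2) this shows that $P\ne0$. Hence $P$ has at most $nq^3$ zeros, and $z(\xi)=O(1/q)$.

In case (3), suppose $P=P_1P_2$ over $\Fbar_q$ with both factors non-constant. One factor vanishes on the whole line $u=0$, and the other vanishes at some point of it. The differential of $P$ is zero at that point, a contradiction. So $P$ is absolutely irreducible, and by (LW) it has $q^3+O(q^{5/2})$ zeros. Since $n\ge3$, it is coprime to the determinant, so only $O(q^2)$ of these zeros are singular matrices. Thus $z(\xi)=1/q+O(q^{-3/2})$.
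\end{proof}

For a set $\Omega$ of functionals, put $\nu(\Omega)=\sum_{\xi\in\Omega}|\tilde\alpha(\xi)|^2$.

\begin{lemma}\label{lemrat}
If $v$ is defined over $\FF_q$, then $\nu(\mathcal B_v)=O(q^{-2})$.
\end{lemma}
\begin{proof}
By symmetry we may take $v=Z$. Let $H=Z^{n-1}V_1$, the polynomials of degree at most $1$. Then $\mathcal B_Z\subseteq H^\perp\setminus I^\perp$, so \eqref{proj} gives $\nu(\mathcal B_Z)\le\EE_{V_n}|\alpha_H-\alpha_I|^2$. We split this mean according to the degree of $F(T,1)$.

The cosets of $H$ in $\Mnq$ are the fibres of $\Mnq\to W_{n-2}(\FF_q)$. By scalar invariance, orthogonality and Lemma~\ref{lemchar},
\[
\EE_{\Anq}|\alpha_H-\alpha_I|^2=q^{-n}\sum_{1\ne\chi\in G_{n-2}}|S(\alpha,\chi)|^2=O(q^{-2}).
\]
On polynomials of degree $n-1$, the same computation for $\alpha'$ shows that $\alpha_H$ has variance $O(q^{-2})$. Its mean there is $\EE_I\alpha+O(1/q)$, so the mean of $|\alpha_H-\alpha_I|^2$ is again $O(q^{-2})$. The remaining polynomials have density $q^{-2}$ in $V_n$.
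\end{proof}

\begin{lemma}\label{lemmass}
We have $\nu(\mathcal B)=O(1/q)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lembasis} and the triangle inequality we may take $\alpha=\tau_\omega$. If $\omega$ is not reduced, then $\EE_{V_n}|\alpha|^2=O(1/q)$ and Parseval's identity suffices. So let $\omega$ be reduced. By Lemma~\ref{lemrat}, the elements of $\mathcal B$ with a rational double point contribute $O(1/q)$. By Galois conjugation, the others lie in the set $\mathcal D$ of non-zero functionals over $\Fbar_q$ with at least two double points.

Let $F\ne0$ be a form of degree $n$ over $\Fbar_q$ with distinct linear factors $v_1,\dots,v_r$. Put $h=F/(v_1\cdots v_r)$ and
\[
N_F=\sum_{i}(F/v_i)V_1=hV_r,\qquad \Sigma_\xi=\{[F]\in\PP(V_n):\xi(N_F)=0\}.
\]
The two expressions for $N_F$ agree by Lagrange interpolation. If $v$ is a double point of $\xi$, then $[v^n]\in\Sigma_\xi$, so $\Sigma_\xi$ is non-empty for $\xi\in\mathcal D$.

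\emph{A pointwise bound.} Let $Y=\prod\PP(V_{d_i})$ in its Segre embedding, so that $\dim Y=n$. Then $q^{n+1}\tilde\alpha(\xi)$ is the sum of $\psi(-\xi(A_1\cdots A_k))$ over the non-zero rational points $A_1\otimes\dots\otimes A_k$ of the cone over $Y$. For $\xi\ne0$ the phase is a linear form that is not identically zero on $Y$. At a singular point of the hyperplane section, put $F=A_1\cdots A_k$. There $\xi$ kills each $(F/A_i)V_{d_i}$, and hence kills $N_F$. Multiplication $Y\to\PP(V_n)$ has finite fibres, so the singular locus has dimension at most $\dim\Sigma_\xi$. Now (K) gives
\begin{equation}\label{pointwise}
|\tilde\alpha(\xi)|^2=O(q^{\dim\Sigma_\xi-n}).
\end{equation}

\emph{A dimension count.} Fix $F$, and let $j=\deg h=n-r=\dim N_F^\perp$. We claim that $\dim(\mathcal D\cap N_F^\perp)\le j-1$. There are two kinds of $\xi$ in this set.
\begin{itemize}
\item Two distinct double points $v,v'$ divide $h$. Then $h\nmid v^n$, so $\xi(v^n)=0$ is a non-trivial linear condition on $N_F^\perp$. There are finitely many choices of $v$.
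\item Some double point $v$ does not divide $h$. Then $v^{n-1}u\in N_F$ only if $h\mid u$, so $v$ imposes $\min(2,j)$ independent conditions on $N_F^\perp$. For $j\le1$ this forces $\xi=0$. For $j\ge2$, letting $v$ vary gives dimension at most $(j-2)+1$.
\end{itemize}
This proves the claim. The points $[F]$ with $r$ distinct linear factors form a set of dimension $r$. So the pairs $([F],\xi)$ with $\xi\in\mathcal D$ and $[F]\in\Sigma_\xi$ form a set of dimension at most $n-1$. Therefore
\[
\mathcal D_s=\{\xi\in\mathcal D:\dim\Sigma_\xi=s\}
\]
has dimension at most $n-1-s$, for $0\le s\le n$. It is a fibre of a constructible set over $\mathbb Z$ depending only on $n$ and $s$, so it has $O(q^{n-1-s})$ rational points, uniformly in $p$. By \eqref{pointwise}, each $s$ contributes $O(1/q)$.
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Proposition~\ref{propforms}]
We split the sum \eqref{spectral} and use Lemma~\ref{lemkappa} with the Cauchy--Schwarz inequality. The functionals without a double point contribute $O(q^{-3/2})$, by Parseval's identity. Those in $\mathcal B_Z$ contribute $O(q^{-2})$, by Lemma~\ref{lemrat}. Those in $\mathcal B\setminus\mathcal B_Z$ contribute $O(q^{-2})$, by Lemma~\ref{lemmass}. On $\mathcal E$ the weight is $(b-1)/q+O(q^{-2})$, while symmetry, \eqref{proj} and \eqref{twovalues} give
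\[
\sum_{\xi\in\mathcal E}\tilde\alpha(\xi)\overline{\tilde\beta(\xi)}=(q+1)\Cov_{V_n}(\alpha_I,\beta_I)=\main+O(1/q).\qedhere
\]
\end{proof}

Now let $\Delta$ be admissible and non-constant, and put $D=Z^n\Delta(X/Z)=ZD'$. Both $D$ and $D'$ have a simple zero, and $D$ has $b=a_{\Delta,q}+1$ rational zeros. Translation by $D$ preserves $\Anq$ and $I$. Conditioning on these two sets gives
\[
C(D)=\Big(1-\frac1q\Big)\Cov_{\mathcal A_q}(\alpha,\beta;n,\Delta)+\frac1q\Cov_{F\in I}(\alpha(F),\beta(F+D))+\Cov_{V_n}(\alpha_I,\beta_I).
\]
By \eqref{prime}, the covariance over $I$ is within $O(1/q)$ of $\Cov_{F\in V_{n-1}}(\alpha'(F),\beta'(F+D'))$. The latter is $O(1/q)$, by Proposition~\ref{propforms} in degree $n-1$. Inserting \eqref{twovalues} and Proposition~\ref{propforms} in degree $n$, we find
\[
\Big(1-\frac1q\Big)\Cov_{\mathcal A_q}(\alpha,\beta;n,\Delta)=\frac{(a_{\Delta,q}-1)\main}{q}+O(q^{-3/2}).
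\]
This proves Theorem~\ref{thmmain} for non-constant $\Delta$. \qed

\section{Proof of Theorems~\ref{thmmain} and \ref{thmmonic} for constant shifts}
\subsection{Fundamental identity}
For $\chi\in G_\ell$ define $a_\chi\in\FF_q$ by $\chi(1+ct^\ell)=\psi(a_\chi c)$. Thus $\chi\in G_\ell^*$ exactly when $a_\chi\ne0$. Put $R(\chi)=S(\alpha,\chi)\overline{S(\beta,\chi)}$.

The map $f\mapsto f^*$ is a bijection from $\Mnq$ to $W_n(\FF_q)$, and $(f+c)^*=(1+ct^n)f^*$ in this group. Parseval's identity and Lemma~\ref{lemchar} give
\begin{equation}\label{fund}
\begin{split}
\Cov_{\mathcal M_q}(\alpha,\beta;n,c)&=q^{-n}\sum_{1\ne\chi\in G_n}\chi(1+ct^n)R(\chi)\\
&=\frac{q-1}{q}\,\EE_{\chi\in G_n^*}\psi(a_\chi c)R(\chi)+\frac1q\,\EE_{G_{n-1}^*}R+O(q^{-2}).
\end{split}
\end{equation}

\subsection{Estimates in a fixed characteristic}
\begin{lemma}\label{lemmoment}
Let $4\le\ell\le n$, and let $\theta$ be a character of $\FF_q^\times$ with $\theta^\ell=1$. Then
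\[
\EE_{\chi\in G_\ell^*}\,\theta(a_\chi)R(\chi)=\mathbf 1_{\theta=1}\sum_{\lambda\vdash n,\ \lambda_1\le\ell-1}\hat\alpha_\lambda\overline{\hat\beta_\lambda}+O_p(q^{-1/2}).
\]
\end{lemma}
\begin{proof}
The $q$ squares $(1+xt)^2$ are distinct in $W_\ell(\FF_q)$, so the characters with $\chi^2=1$ have density at most $1/q$ in $G_\ell$. By Lemma~\ref{lemchar} we may therefore replace $R(\chi)$ by $\sum_{\lambda,\lambda^\circ}\hat\alpha_\lambda\overline{\hat\beta_{\lambda^\circ}}\,(s_{\lambda'}\overline{s_{(\lambda^\circ)'}})(\Theta_\chi)$, where $\lambda,\lambda^\circ$ run over partitions of $n$. On $\mathrm U(\ell-1)$, the $s_{\lambda'}$ with $\lambda_1\le\ell-1$ are distinct irreducible characters, and the others vanish. So each non-zero product in the sum is a character of $\mathrm{PU}(\ell-1)$. It contains the trivial character once if $\lambda=\lambda^\circ$, and not at all otherwise. Now apply Theorem~\ref{thmequi}.
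\end{proof}

Let $\Delta\in\FF_q^\times$. Dividing $f$ by its leading coefficient shows that $\Cov_{\mathcal A_q}(\alpha,\beta;n,\Delta)$ is the mean of \eqref{fund} over $c\in\FF_q^\times$. The mean of $\psi(a_\chi c)$ is $-1/(q-1)$. So for $n\ge5$, Lemma~\ref{lemmoment} gives
\begin{equation}\label{fixedA}
\Cov_{\mathcal A_q}(\alpha,\beta;n,\Delta)=\frac{\EE_{G_{n-1}^*}R-\EE_{G_n^*}R}{q}+O(q^{-2})=-\frac{\main}{q}+O_p(q^{-3/2}).
\end{equation}

For monic polynomials we use the symmetry from \cite{GS}. The substitution $f\mapsto y^nf(T/y)$ shows that the shifts $\Delta$ and $y^n\Delta$ have the same covariance. For $x\ne0$ we have
\[
\sum_{y\ne0}\psi(xy^n)=\sum_{\theta^n=1}\gamma_\theta\,\theta(x),\qquad \gamma_\theta=\sum_{y\neq0}\overline\theta(y)\psi(y),
\]
where $\gamma_1=-1$ and $|\gamma_\theta|\le\sqrt q$. Average \eqref{fund} over $c=y^n\Delta$. For $n\ge4$, Lemma~\ref{lemmoment} then gives
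\begin{equation}\label{fixedM}
\Cov_{\mathcal M_q}(\alpha,\beta;n,\Delta)=\frac1q\sum_{\theta^n=1}\gamma_\theta\,\theta(\Delta)\,\EE_{\chi\in G_n^*}\theta(a_\chi)R(\chi)+O(1/q)=O_p(1/q).
\end{equation}

\subsection{Conclusion of the proof}
It remains to remove the dependence on $p$ from \eqref{fixedA} and \eqref{fixedM}. By Lemma~\ref{lembasis} we may take $\alpha=\tau_\omega$ and $\beta=\tau_{\omega'}$. Fix $q$ and $\Delta$, and put
\[
\varepsilon_r=(q^r-1)\Cov_{\mathcal A_{q^r}}(\alpha,\beta;n,\Delta)+\main
\qquad\text{or}\qquad
\varepsilon_r=\Cov_{\mathcal M_{q^r}}(\alpha,\beta;n,\Delta).
\]
We have shown that $\varepsilon_r=O_p(q^{-\delta r})$, with $\delta=1/2$ in the first case and $\delta=1$ in the second.

Let $Y$ be the affine variety $\prod b_j^{e'_j}-\prod a_i^{e_i}=c$, in the coefficients of monic polynomials $a_i,b_j$ of the degrees prescribed by $\omega,\omega'$. Here $c$ is an invertible variable in the first case, and $c=\Delta$ in the second. The means of $\alpha$ and $\beta$ are powers of $q^r$. So $\varepsilon_r$ equals $q^{-nr}\#Y(\FF_{q^r})$ plus a combination of at most three powers of $q^r$, with bounded integer coefficients.

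By (B), we get $\varepsilon_r=\sum_im_i\eta_i^r$ with distinct non-zero $\eta_i$ and non-zero integers $m_i$, where $\sum|m_i|=O_n(1)$. The rational function $\sum_{r\ge1}\varepsilon_rx^r$ has a pole at each $1/\eta_i$, and the series converges for $|x|<q^\delta$. Hence $|\eta_i|\le q^{-\delta}$ for all $i$, and $\varepsilon_1=O_n(q^{-\delta})$. This completes the proofs of Theorems~\ref{thmmain} and \ref{thmmonic}. \qed

\section{Applications}\label{secapp}
\subsection{Proof of Theorem~\ref{thmp}}
The means of $\Lambda$ and $\mu$ over $\Anq$ are $1$ and $0$. The character of $S_n$ indexed by $(n-1,1)$ is the number of fixed points minus one. On $S_n$, the function $\Lambda$ is $n$ times the indicator of the $n$-cycles, so $\hat\Lambda_{(n-1,1)}=-1$. The function $\mu$ is $(-1)^n$ times the sign character, so $\hat\mu_{(n-1,1)}=0$. Now apply Theorem~\ref{thmmain}. \qed

\appendix
\section{An equidistribution result}\label{app}
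This appendix is needed only for constant shifts. The case $\theta=1$ of the theorem is due to Katz \cite{KaW}, and the twist by $\theta$ appears in \cite{GS}. We follow Katz's method \cite{KaM}: a fourth moment, Larsen's alternative, and a $p$-adic obstruction to finite monodromy.

\begin{theorem}\label{thmequi}
Let $\ell\ge4$. Let $\rho$ be an irreducible representation of $\mathrm{PU}(\ell-1)$, and $\theta$ a character of $\FF_q^\times$ with $\theta^\ell=1$. Unless both are trivial,
\[
\EE_{\chi\in G_\ell^*}\,\theta(a_\chi)\tr\rho(\Theta_\chi)=O_{p,\ell,\rho}(q^{-1/2}).
\]
\end{theorem}

\begin{proof}
If $\rho$ is trivial the mean is zero, because $\chi\mapsto a_\chi$ is a homomorphism from $G_\ell$ onto $\FF_q$. So assume that $\rho$ is non-trivial, and hence that $\dim\rho>1$.

\emph{The family.} We recall the construction of \cite[\S\S2--4]{KaW}. For $i\le\ell$, let $\sigma_i(w)$ be the $i$-th power sum of the reciprocal roots of $w\in W_\ell$. This is a polynomial homomorphism to the additive group. The group $W_\ell\cong\mathbb A^\ell$ is the additive group of the ring scheme of truncated big Witt vectors \cite[\S1]{He}, whose product $\star$ satisfies
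\[
(1-xt)\star w=w(xt),\qquad (1+ct^\ell)\star w=1+c\,\sigma_\ell(w)t^\ell.
\]
Over $\FF_p$ this ring is a product of rings of $p$-typical Witt vectors. Choose a character $\Psi$ of $W_\ell(\FF_p)$ that is faithful on each of the resulting cyclic factors. The trace form of each factor is perfect, so $w\mapsto\chi_w=\Psi(\operatorname{Tr}_{\FF_q/\FF_p}(\,\cdot\star w))$ is a bijection $W_\ell(\FF_q)\to G_\ell$. Changing $\psi$ only rescales $a_\chi$, so we may assume that $a_{\chi_w}=\sigma_\ell(w)$. Then $G_\ell^*=U(\FF_q)$ for the open set $U=\{\sigma_\ell\ne0\}$ of $\mathbb A^\ell_{\FF_p}$.

Pull back the Lang sheaf of $\Psi$ to $\mathbb A^1\times U$ along $(x,w)\mapsto w(xt)$. On the fibre over $w$ this is the rank one sheaf of $\chi_w$, which has Swan conductor $\ell$ at infinity. As the conductor is constant, the groups $H^1_c$ of the fibres form a lisse sheaf $\mathcal F$ on $U$ \cite{La}. It has rank $\ell-1$, and its Frobenius eigenvalues at $w$ are those of $\sqrt q\,\Theta_{\chi_w}$. Let $\Gamma$ be the image of its geometric monodromy group in $\mathrm{PGL}_{\ell-1}$.

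We use Deligne's theorem \cite[3.3.1, 3.4.1]{De} in the following form. A lisse sheaf on $U$ that is pure of weight $0$ is geometrically semisimple. The mean of its trace function over $U(\FF_q)$ equals the trace of Frobenius on its geometric invariants, up to $O(q^{-1/2})$, with a constant depending only on the sheaf over $\Fbar_p$.

It therefore suffices to prove that $\Gamma=\mathrm{PGL}_{\ell-1}$. Indeed, the twist of $\rho(\mathcal F)$ by the Kummer sheaf of $\theta\circ\sigma_\ell$ is then geometrically irreducible of rank $>1$, so it has no invariants. Over $\Fbar_p$ there are at most $\ell$ such twists.

\emph{The fourth moment.} Put $J(\chi)=\sum_{x\in\FF_q}\chi(1-xt)$, which equals $-\sqrt q\tr\Theta_\chi$ for $\chi\in G_\ell^*$. For $m\ge2$, the mean of $|J|^4$ over $G_m$ is the number of solutions of
\[
(1-x_1t)(1-x_2t)=(1-y_1t)(1-y_2t),
\]
namely $2q^2-q$. Taking $m=\ell$ and $m=\ell-1$, we get $\EE_{G_\ell^*}|\tr\Theta_\chi|^4=2-1/q$. So the trace of the $r$-th power of Frobenius on the geometric invariants of $\operatorname{End}(\operatorname{End}\mathcal F)$ tends to $2$. Its eigenvalues lie on the unit circle, so this space has dimension $2$. Hence $\Gamma$ acts irreducibly on $\mathfrak{sl}_{\ell-1}$. The Lie algebra of $\Gamma$ is a subrepresentation, so $\Gamma$ is either finite or all of $\mathrm{PGL}_{\ell-1}$.

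\emph{The group is not finite.} Suppose that it is, and take $q=p$. Each Frobenius element normalizes $\Gamma$, so some power of it centralizes $\Gamma$. By Schur's lemma that power acts on $\mathfrak{sl}_{\ell-1}$ by a scalar, which is $1$ because the bracket is preserved. The ratios of eigenvalues of $\Theta_\chi$ are therefore roots of unity. So $|J(\chi)|^2/p$ is an algebraic integer for every $\chi\in G_\ell^*$.

Let $p^{k-1}\le\ell<p^k$. Then $W_\ell(\FF_p)$ has exponent $p^k$, and $1-t$ has order $p^k$. Let $\zeta$ be a primitive $p^k$-th root of unity, and write $\chi(1-xt)=\zeta^{m_x}$ with $m_x\ge0$. In $\mathbb Z[\zeta]$ we have $(p)=(\zeta-1)^e$, where $e=p^{k-1}(p-1)$. We shall find $\chi\in G_\ell^*$ and an integer $j$ with
\begin{equation}\label{witness}
0<j<e/2,\qquad \sum_{x\in\FF_p}m_x^j\not\equiv0\pmod p.
\end{equation}
This gives a contradiction, as follows. Since $m^j$ is an integer combination of the $\binom mi$ with $i\le j$, some coefficient with $i\le j$ in
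\[
J(\chi)=\sum_{i\ge0}(\zeta-1)^i\sum_{x}\binom{m_x}{i}
\]
is prime to $p$. So $J(\chi)$ and its complex conjugate have valuation at most $j$ at $\zeta-1$, and $p$ does not divide $|J(\chi)|^2$.

Suppose that $p\le\ell$. A group is not the union of two proper subgroups, so there is a primitive $\chi$ for which $\chi(1-t)$ has order $p^k$. Then $p\mid m_0$ and $p\nmid m_1$. For $j=p-1$ the sum in \eqref{witness} is congruent to $\#\{x:p\nmid m_x\}$, which lies between $1$ and $p-1$. Also $j<e/2$, because $\ell\ge\max(p,4)$ forces $p^{k-1}\ge3$.

Suppose that $p>\ell$, so that $k=1$ and $p\ge5$. Write $p-1=(j-1)\ell+r$ with $1\le r\le\ell$. Then $j\le\lceil(p-1)/4\rceil<e/2$. Take $\chi=\zeta^{\sigma_\ell+\sigma_r}$, which is primitive because $\sigma_\ell(1+ct^\ell)=-\ell c$ and $p\nmid2\ell$. Here $m_x\equiv x^\ell+x^r$. The polynomial $(x^\ell+x^r)^j$ has degree less than $2(p-1)$, so its sum over $\FF_p$ is minus its coefficient of $x^{p-1}$. That coefficient is $j$ if $r<\ell$, and $2^j$ if $r=\ell$. In both cases \eqref{witness} holds.
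\end{proof}

\end{document}
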